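# Activating information backflow with the quantum SWITCH in every dimension and without post-selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum SWITCH is known to produce information backflow from particular dynamics that have none, usually after post-selection on the control qubit. We determine when this happens for Lindblad semigroups with a full-rank stationary state, in any finite dimension and with no run discarded. Two switched copies show backflow if and only if the semigroup is not pure dephasing, and any nonzero coherence of the control suffices. The revival of the trace distance is then at least a positive constant that depends only on the dimension, the smallest stationary eigenvalue and the control coherence. We also activate every backflow-free dynamics that obeys detailed balance and relaxes to a full-rank state, whether or not it is invertible or CP-divisible. The full-rank hypothesis cannot be dropped: a qubit damped at zero temperature is activated exactly when $T_1/T_2$ is below a threshold $g_*\approx2.32$.

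## I. Introduction

The evolution of an open quantum system is a family of channels $\Lambda_t$ with $\Lambda_0=\mathrm{id}$. The standard memoryless model is a Lindblad semigroup $\Lambda_t=e^{t\mathcal L}$ [1]. More generally, a dynamics is CP-divisible if each later map is obtained by applying a channel after the earlier one [2]. The trace distance between two evolving states can then never grow, and its growth is called information backflow [3]. Some dynamics are not CP-divisible and still have no backflow. The best known example is the eternally non-Markovian qubit dynamics [4].

The quantum SWITCH applies two channels in an order controlled by a qubit [5]. It can transmit information through two channels that each erase their input [6,7]. It does nothing special to two copies of a channel with commuting Kraus operators [6], and non-commutativity has been related to its communication advantages [8].

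Maity and Bhattacharya [9] switched two copies of the eternally non-Markovian dynamics, post-selected on the control, and found backflow. Anand *et al.* [10] found the same effect for the qubit depolarizing semigroup, and Mukherjee *et al.* [11] studied larger controls. Further examples appear in Refs. [12,13]. Saha and Sen [14] determined which pairs of states revive in the example of Ref. [9], and compared the SWITCH with superposed trajectories. Gangwar and Maity [15] showed in examples that the revivals need not reflect genuinely quantum memory. These activation results concern particular families of channels. To our knowledge, no necessary and sufficient condition is known for a general class of dynamics in arbitrary dimension.

Here we give such a condition. Section III removes post-selection from the example of Ref. [9] and extends it to any dimension. Section IV proves an inequality that identifies a general cause of activation, and applies it to dynamics obeying detailed balance. Section V contains the main result, Statement 4, which classifies all Lindblad semigroups with a full-rank stationary state. The Appendix shows that the classification fails at zero temperature.

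## II. A short review of the quantum SWITCH

Let $\Lambda$ be a channel on $\mathbb C^d$, $d\ge2$, with Kraus operators $K_i$. The SWITCH of two copies has Kraus operators

$$K_jK_i\otimes|0\rangle\langle0|+K_iK_j\otimes|1\rangle\langle1| .$$

Write the control state as $\omega=\omega_{\rm d}+\omega_{\rm o}$, the sum of its diagonal and off-diagonal parts. Its coherence is $v=\|\omega_{\rm o}\|_1=2|\omega_{01}|\le1$, and we assume $v>0$ throughout. The switched channel, from the target to the target and control, is

$$S_\Lambda(X)=\Lambda^2(X)\otimes\omega_{\rm d}+C_\Lambda(X)\otimes\omega_{\rm o},\qquad C_\Lambda(X)=\sum_{i,j}K_iK_jXK_i^\dagger K_j^\dagger . \tag{1}$$

Hence

$$\|S_\Lambda(X)\|_1\le\|\Lambda^2(X)\|_1+v\|C_\Lambda(X)\|_1, \tag{2}$$

with equality when $\Lambda^2(X)=0$.

The map $C_\Lambda$ is quadratic in $\Lambda$. For $\mathcal A=\sum_ia_iA_i(\cdot)A_i^\dagger$ and $\mathcal B=\sum_jb_jB_j(\cdot)B_j^\dagger$ with real coefficients, put

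$$C_{\mathcal A,\mathcal B}(X)=\sum_{i,j}a_ib_jA_iB_jXA_i^\dagger B_j^\dagger .$$

This is bilinear in the tensors $\sum_ia_iA_i\otimes\bar A_i$ and $\sum_jb_jB_j\otimes\bar B_j$, and so in the two maps. We have $C_\Lambda=C_{\Lambda,\Lambda}$.

For a pair of states let $D_\Lambda=\frac12\|S_\Lambda(\rho_1-\rho_2)\|_1$. We measure the backflow of the switched dynamics by its largest revival,

$$\mathfrak B=\sup_{\rho_1,\rho_2}\ \sup_{t\le t'}\big(D_{\Lambda_{t'}}-D_{\Lambda_t}\big). \tag{3}$$

This is a lower bound on the measure of Ref. [3].

No outcome is discarded in Eq. (3), but the control is part of the output. One classical bit of it is enough. Measuring the control in the eigenbasis of $\omega_{\rm o}$ and recording the result replaces $\omega_{\rm d}$ by $\mathbb I/2$ in Eq. (1) and leaves $v$ unchanged. All our lower bounds therefore hold after this measurement too.

## III. Eternal non-Markovianity and its activation without post-selection

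The eternally non-Markovian dynamics solves $\dot\rho=\sum_i\frac{\gamma_i}{2}(\sigma_i\rho\sigma_i-\rho)$ with $\gamma_1=\gamma_2=1$ and $\gamma_3=-\tanh t$. It has the form

$$\Lambda_t=\lambda_t\,\mathrm{id}+(1-\lambda_t)\,\mathcal E, \tag{4}$$

with $\lambda_t=e^{-2t}$ and $\mathcal E(\rho)=\frac12\rho+\frac14(\sigma_x\rho\sigma_x+\sigma_y\rho\sigma_y)$.

**Statement 1.** *Let $\Lambda_t$ have the form (4), where $\mathcal E$ is any channel on $\mathbb C^d$ and $\lambda_t$ decreases continuously from $1$ to $0$. For a pair of states, let $D_0$, $D_1$ and $D_2$ be their trace distance initially, after $\mathcal E$, and after $S_{\mathcal E}$. If $D_2>D_1$, then*

$$\mathfrak B\ge\frac{(D_2-D_1)^2}{D_0-2D_1+D_2}>0 .$$

*Proof.* Bilinearity gives

$$S_{\Lambda_t}(X)=\lambda_t^2X\otimes\omega+2\lambda_t(1-\lambda_t)\,\mathcal E(X)\otimes\omega+(1-\lambda_t)^2S_{\mathcal E}(X). \tag{5}$$

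By the triangle inequality,

$$D_{\Lambda_t}\le D_2-2\lambda_t(D_2-D_1)+\lambda_t^2(D_0-2D_1+D_2).$$

Take $\lambda_t=(D_2-D_1)/(D_0-2D_1+D_2)$, which lies in $(0,1]$ because $D_0\ge D_1$. Since $D_{\Lambda_{t'}}\to D_2$ as $t'\to\infty$, the bound follows. ∎

For the eternally non-Markovian dynamics, take the pair $|0\rangle,|1\rangle$. Then $\mathcal E(\sigma_z)=0$ and $C_{\mathcal E}(\sigma_z)=-\sigma_z/4$. Thus $D_1=0$ and $D_2=v/4$, and there is backflow for every $v>0$.

For $\omega=|+\rangle\langle+|$, Eq. (5) gives the distance exactly:

$$D_{\Lambda_t}=\max\Big\{\lambda_t^2,\ \tfrac14(1-\lambda_t)^2-\lambda_t^2\Big\}.$$

It falls until $\lambda_t=1/(1+2\sqrt2)$, which is the characteristic time of Ref. [9], and then rises to $1/4$. The revival is $(13+16\sqrt2)/196\approx0.18$. The post-selected revival of the same pair in Ref. [9] is $1/7\approx0.14$.

## IV. Mechanism of the activation in arbitrary dimension

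We now consider dynamics that relax to a full-rank state $\tau=\sum_as_a|a\rangle\langle a|$. Fix $s$ with $0<s\le\min_as_a$, so that $s\le1/2$. Let $\Pi(X)=\tau\operatorname{Tr}X$ be the limiting channel.

For a channel $\Lambda$ put $R=\Lambda-\Pi$. Diagonalizing the Choi matrix of $R$ gives

$$R(X)=\sum_{i=1}^{d^2}c_iA_iXA_i^\dagger,\qquad c_i\in\mathbb R,\quad \operatorname{Tr}A_i^\dagger A_j=\delta_{ij}.$$

Define

$$\epsilon=\sum_i|c_i|,\qquad \chi=\sum_ic_i|\operatorname{Tr}A_i|^2 .$$

The number $\chi$ is the trace of $R$ as a linear map, that is, the sum of its eigenvalues. Equivalently, $(1+\chi)/d^2$ is the entanglement fidelity of $\Lambda$.

Let $\|R\|_F=(\sum_ic_i^2)^{1/2}$ and $\|R\|$ be the Frobenius and operator norms of $R$ on Hilbert–Schmidt space. The Choi matrix of a channel has trace $d$, and $|\operatorname{Tr}A_i|^2\le d$. Therefore

$$\chi\le d\epsilon,\qquad \|R\|\le\epsilon\le2d,\qquad \epsilon\le d\|R\|_F\le d^2\|R\| . \tag{6}$$

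The next statement says that a small positive $\chi$ makes some pair of states *less* distinguishable under the SWITCH than complete erasure does.

**Statement 2.** *For every channel $\Lambda$ with $\Lambda(\tau)=\tau$, there is a pair of states for which*

$$D_\Pi-D_\Lambda\ \ge\ \frac{vs}{d^3}\,\chi-\frac{5}{s^2}\,\epsilon^2 . \tag{7}$$

*Consequently, if $\Lambda_t(\tau)=\tau$ for all $t$ and $\Lambda_t\to\Pi$, then $\mathfrak B$ is at least the right side of Eq. (7) evaluated at any time.*

*Proof.* If the right side is not positive, take two equal states. Otherwise $\chi>0$, and $\chi\le d\epsilon$ forces $\epsilon\le s^2/4$. We assume both from now on.

*Step 1: expansion around $\Pi$.* The channel $\Pi$ has Kraus operators $\sqrt\tau\,|a\rangle\langle b|$. Inserting them into the bilinear form gives, for Hermitian $X$,

$$C_\Lambda(X)=\tau X\tau+M(X)+C_{R,R}(X),$$

$$M(X)=\sum_ic_i\operatorname{Tr}(XA_i^\dagger)\,A_i\tau+\text{h.c.}$$

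The leading term is the known one for two thermalizing channels [7]. For traceless $X$ we also have $\Lambda^2(X)=R^2(X)$ and $\Pi^2(X)=0$. Each $A_i$ has operator norm at most $1$, so

$$\|M(X)\|_1\le2\epsilon\|X\|_1,\qquad \|C_{R,R}(X)\|_1\le\epsilon^2\|X\|_1,\qquad \|R^2(X)\|_1\le\epsilon^2\|X\|_1 . \tag{8}$$

*Step 2: a direction that loses distinguishability to first order.* Write $E_{ab}=|a\rangle\langle b|$. For $a\ne b$ consider the test operators

$$T^x_{ab}=E_{ab}+E_{ba},\qquad T^y_{ab}=-iE_{ab}+iE_{ba},\qquad T^z_{ab}=E_{aa}-E_{bb}.$$

For a test operator $T$ set

$$f(T)=\operatorname{Tr}[TM(T)]=2\operatorname{Re}\sum_ic_i\operatorname{Tr}(\tau TA_i)\,\overline{\operatorname{Tr}(TA_i)} .$$

We claim that some test operator satisfies

$$f(T)\le-4s\chi/d^3 . \tag{9}$$

Introduce

$$u_{ab}=\langle b|R(E_{aa})|b\rangle=\sum_ic_i|(A_i)_{ba}|^2,\qquad r_{ab}=\langle a|R(E_{ab})|b\rangle=\sum_ic_i(A_i)_{aa}\overline{(A_i)_{bb}} .$$

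Then $u_{aa}=r_{aa}$ and $\chi=\sum_{a,b}\operatorname{Re}r_{ab}$. Substituting the test operators into $f$ gives

$$f(T^x_{ab})+f(T^y_{ab})=4(s_au_{ab}+s_bu_{ba}), \tag{10}$$

$$f(T^z_{ab})=2\big[s_ar_{aa}+s_br_{bb}-(s_a+s_b)\operatorname{Re}r_{ab}\big]. \tag{11}$$

Trace preservation gives $\sum_bu_{ab}=0$, and $R(\tau)=0$ gives $\sum_bs_bu_{ba}=0$. Hence

$$\sum_{b\ne a}(s_au_{ab}+s_bu_{ba})=-2s_ar_{aa}. \tag{12}$$

Let $\phi=\max\{0,-\min_Tf(T)\}$, so that $f(T)\ge-\phi$ for all test operators. Equations (10) and (12) give $s_ar_{aa}\le(d-1)\phi/4$. Equation (11) then gives $(s_a+s_b)\operatorname{Re}r_{ab}\le d\phi/2$ for $a\neq b$.

Thus $\operatorname{Re}r_{ab}\le d\phi/(4s)$ for all $a,b$. Summing gives $\chi\le d^3\phi/(4s)$. Since $\chi>0$, this proves Eq. (9).

*Step 3: construction of the states.* Fix $T$ satisfying Eq. (9). The trace norm is not smooth at rank-deficient operators, so we perturb $T$ to cancel $M(T)$ in the output. Put $Y=\tau T\tau$ and $W=\tau^{-1}|Y|\tau^{-1}$. For each of the three types of test operator, $TY=|Y|$, $T|Y|=Y$ and $\operatorname{Tr}W\ge2$. Define

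$$X=T-\tau^{-1}M(T)\tau^{-1}+\alpha W,\qquad \alpha=\frac{\operatorname{Tr}[\tau^{-1}M(T)\tau^{-1}]}{\operatorname{Tr}W}.$$

This operator is Hermitian and traceless. Equation (8) and $\|T\|_1=2$ give

$$|\alpha|\le2\epsilon/s^2\le1,\qquad \|X-T\|_1\le8\epsilon/s^2\le2,\qquad \|X\|_1\le4 .$$

Let $Y'=Y+\alpha|Y|$. Since $|\alpha|\le1$, we have $\|Y'\|_1=\operatorname{Tr}|Y|+\alpha\operatorname{Tr}Y=\operatorname{Tr}(TY')$. By construction,

$$\tau X\tau=Y'-M(T),\qquad C_\Lambda(X)=Y'+M(X-T)+C_{R,R}(X).$$

The operator norm of $T$ is $1$, so

$$\|\tau X\tau\|_1\ge\operatorname{Tr}(T\tau X\tau)=\|Y'\|_1-f(T).$$

On the other hand, Eq. (8) gives

$$\|C_\Lambda(X)\|_1\le\|Y'\|_1+16\epsilon^2/s^2+4\epsilon^2,\qquad \|\Lambda^2(X)\|_1\le4\epsilon^2 .$$

Using Eq. (2), $v\le1$ and $s\le1/2$, we obtain

$$\|S_\Pi(X)\|_1-\|S_\Lambda(X)\|_1\ge-vf(T)-18\epsilon^2/s^2 .$$

The operator $X/2$ is Hermitian and traceless, with trace norm at most $2$. It is therefore a difference of two states. For that pair $D=\frac14\|S(X)\|_1$, and Eq. (9) yields Eq. (7).

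The last assertion follows by letting $t'\to\infty$ in Eq. (3). ∎

Our first application needs no divisibility assumption. We say that $\Lambda_t$ obeys *detailed balance* if each $\Lambda_t$ is self-adjoint for the inner product $\langle X,Y\rangle_\tau=\operatorname{Tr}(X^\dagger\tau^{-1/2}Y\tau^{-1/2})$. Together with trace preservation, this implies $\Lambda_t(\tau)=\tau$.

**Statement 3.** *Let $\Lambda_t$ be continuous in $t$, with $\Lambda_0=\mathrm{id}$ and $\Lambda_t\to\Pi$. Suppose that it obeys detailed balance and has no information backflow. Then its switched dynamics satisfies*

$$\mathfrak B\ge\frac{v^2s^5}{20\,d^8}.$$

*Proof.* We first show that every $\Lambda_t$ is positive semidefinite for $\langle\cdot,\cdot\rangle_\tau$. Suppose not, and let $t_0$ be the infimum of the times at which this fails. By continuity $\Lambda_{t_0}$ is positive semidefinite.

Its kernel $N$ is spanned by traceless Hermitian operators, each a multiple of a difference of states. Absence of backflow gives $\Lambda_t(N)=0$ for all $t\ge t_0$; this is the familiar kernel inclusion property [16]. On $N^\perp$ the quadratic form of $\Lambda_{t_0}$ is positive definite, and it stays so at nearby times. By self-adjointness, $\Lambda_t$ is positive semidefinite for all $t$ slightly above $t_0$, a contradiction.

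The map $\Pi$ is the orthogonal projection onto $\tau$ for this inner product, so $R_t=\Lambda_t-\Pi$ is also positive semidefinite. Its Frobenius norm for $\langle\cdot,\cdot\rangle_\tau$ is therefore at most its trace $\chi_t$.

The map $X\mapsto\tau^{-1/4}X\tau^{-1/4}$ converts this inner product into the Hilbert–Schmidt one, and has condition number at most $s^{-1/2}$. Hence $\epsilon_t\le d\|R_t\|_F\le d\chi_t/\sqrt s$. Statement 2 now gives

$$\mathfrak B\ge\frac{vs}{d^3}\chi_t-\frac{5d^2}{s^3}\chi_t^2 .$$

The function $\chi_t$ runs continuously from $d^2-1$ to $0$. Choosing $t$ with $\chi_t=vs^4/(10d^5)$ proves the claim. ∎

Statement 3 covers every continuous Pauli dynamics without backflow that relaxes to $\mathbb I/2$, including non-invertible ones. For example, it covers the eternally non-Markovian rates $\gamma_1=\gamma_2=1$, $\gamma_3=-a\tanh t$ with $0<a<1$. The case $a=1$ was treated in Sec. III.

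## V. Activation of Markovian semigroups

We now drop detailed balance, and allow any Hamiltonian, any jump operators and several stationary states. We call a semigroup *pure dephasing* if it leaves each state $|a\rangle\langle a|$ of some orthonormal basis unchanged. Equivalently, the Kraus operators of all the $\Lambda_t$ are diagonal in that basis. This includes unitary evolution.

**Statement 4 (main result).** *For all $d\ge2$, $s>0$ and $v>0$ there is a constant $c(d,s,v)>0$ with the following property. Let $\Lambda_t=e^{t\mathcal L}$ be a Lindblad semigroup on $\mathbb C^d$ with a stationary state $\tau\ge s\mathbb I$.*

*(a) If the semigroup is pure dephasing, the switched dynamics is CP-divisible and $\mathfrak B=0$.*

*(b) Otherwise, $\mathfrak B\ge c(d,s,v)$.*

*Proof.* In case (a) the Kraus operators commute, so $S_{\Lambda_t}(X)=\Lambda_{2t}(X)\otimes\omega$. This dynamics is CP-divisible.

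For case (b) we first reduce to a semigroup that relaxes to a single state. Steps 1 and 2 are standard structure theory [17], included for completeness. Call a subspace *invariant* if every Kraus operator of every $\Lambda_t$ maps it into itself.

*Step 1: reduction to an irreducible block.* Let $P$ project onto an invariant subspace, and put $Q=\mathbb I-P$. Since $QK_iP=0$, the adjoint map satisfies

$$\Lambda_t^*(Q)=Q\Lambda_t^*(Q)Q\le Q .$$

Stationarity gives $\operatorname{Tr}\tau[Q-\Lambda_t^*(Q)]=0$. As $\tau>0$, we get $\Lambda_t^*(Q)=Q$, and so $\Lambda_t^*(P)=P$. Then $Q\Lambda_t^*(P)Q=0$, which means $PK_iQ=0$. Thus $P$ commutes with all Kraus operators.

It follows that $\mathbb C^d$ is an orthogonal sum of minimal invariant subspaces. If all were one-dimensional, the semigroup would be pure dephasing. Choose one of dimension at least $2$, with projection $P$.

The semigroup restricted to this block has the stationary state $P\tau P/\operatorname{Tr}(P\tau)\ge sP$. On inputs supported in the block, the SWITCH coincides with the SWITCH of the restricted semigroup. We may therefore assume that there is no nontrivial invariant subspace, and minimize the resulting constant over dimensions $2,\dots,d$.

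*Step 2: relaxation.* Suppose $\mathcal L^*(A)=i\theta A$ with $\theta$ real and $A\ne0$. For the Kraus operators of $\Lambda_t$,

$$\sum_i(AK_i-e^{i\theta t}K_iA)^\dagger(AK_i-e^{i\theta t}K_iA)=\Lambda_t^*(A^\dagger A)-A^\dagger A .$$

The right side has zero expectation in $\tau$, so $AK_i=e^{i\theta t}K_iA$ for all $i$ and $t$. Hence $\ker A$ is invariant, and $A$ is invertible.

We also get $\Lambda_t^*(A^n)=e^{in\theta t}A^n$, so $in\theta$ is an eigenvalue of $\mathcal L^*$ for every $n\geq1$. The spectrum is finite, which forces $\theta=0$. The eigenspaces of $A$ are then invariant, so $A$ is a multiple of $\mathbb I$.

A bounded semigroup has no eigenvalue with positive real part and no nontrivial Jordan block at $0$. Thus $0$ is a simple eigenvalue of $\mathcal L$, and the others, $\ell_1,\dots,\ell_{d^2-1}$ counted with multiplicity, satisfy

$$\gamma:=-\max_j\operatorname{Re}\ell_j>0 .$$

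In particular $\Lambda_t\to\Pi$.

*Step 3: an upper bound on $\epsilon$.* Since $\Lambda_t\Pi=\Pi\Lambda_t=\Pi$, we have $R_{n/\gamma}=(R_{1/\gamma})^n$ for integers $n\ge1$. Write $R_{1/\gamma}=\Delta+N$ in Schur form, with $\Delta$ diagonal and $N$ strictly upper triangular. Then $\|\Delta\|=e^{-1}$, and $\|N\|\le2d+1$ by Eq. (6).

Any product of $\Delta$'s and $N$'s containing at least $d^2$ factors $N$ vanishes. Therefore

$$\|R_{n/\gamma}\|\le\sum_{k=0}^{d^2-1}\binom nk e^{-(n-k)}(2d+1)^k .$$

With Eq. (6), this gives

$$\epsilon_{n/\gamma}\le p(n)\,e^{-n},\qquad p(n)=d^2\big[1+e(2d+1)n\big]^{d^2-1}. \tag{13}$$

Choose a positive integer $m=m(d,s,v)$ such that

$$\frac{5}{s^2}\,p(n)^2e^{-n}\le\frac{vs}{4d^3}\qquad\text{for all }n\ge m. \tag{14}$$

*Step 4: a lower bound on $\chi$.* We use Dirichlet's approximation theorem, as is customary for power sums [18]. It states that for real $x_1,\dots,x_J$ and an integer $q\ge1$, there is an integer $k$ with $1\le k\le q^J$ such that every $kx_j$ is within $1/q$ of an integer.

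Apply it with $q=6$ and $x_j=m\operatorname{Im}\ell_j/(2\pi\gamma)$, and set $n=km$. Then $m\le n\le6^{d^2-1}m$, and $\cos(n\operatorname{Im}\ell_j/\gamma)\ge1/2$ for every $j$. Hence

$$\chi_{n/\gamma}=\sum_je^{n\operatorname{Re}\ell_j/\gamma}\cos(n\operatorname{Im}\ell_j/\gamma)\ge\tfrac12e^{-n}. \tag{15}$$

Inserting Eqs. (13)–(15) into Statement 2 gives

$$\mathfrak B\ge\frac{vs}{4d^3}e^{-n}\ge\frac{vs}{4d^3}\exp\!\big(-6^{d^2-1}m\big).$$

The right side depends only on $d$, $s$ and $v$. ∎

Statement 4 applies to every unital semigroup, and to every semigroup with a stationary Gibbs state at positive temperature. For these, absence of switched backflow, CP-divisibility of the switched dynamics and pure dephasing are equivalent.

The constant does not involve the rates in $\mathcal L$. An arbitrarily weak perturbation that destroys pure dephasing, while keeping a stationary state $\tau\ge s\mathbb I$, therefore produces a revival of size at least $c(d,s,v)$. The revival may occur late.

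The result also extends to some semigroups without a full-rank stationary state. Suppose the stationary state is unique and is not pure. Its support is invariant, because $K_i\tau K_i^\dagger\le\tau$, and has dimension at least $2$. Pure dephasing on the support would give several stationary states, so part (b) applies there. Hence *every Lindblad semigroup with a unique, mixed stationary state is activated.*

## VI. Discussions

Earlier work exhibited SWITCH-induced backflow in particular models. We have shown that, among Lindblad semigroups with a full-rank stationary state, pure dephasing is the only case in which it fails to occur. Neither post-selection nor non-Markovianity of the original dynamics is needed.

Reference [9] asked for the underlying cause of the activation. For relaxing dynamics, Statement 2 supplies one. At infinite time the SWITCH retains the signal $\tau X\tau$. The part of the dynamics that has not yet decayed interferes with this signal, and the interference is destructive for some input when $\chi$ is positive and dominates $\epsilon^2$. Decaying modes of a semigroup always produce such times. The trace distance thus dips below its final value and must rise again.

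Some limitations remain. We have not optimized the constants, and the one in Statement 4 is very small. Semigroups with only pure extremal stationary states and a transient part are not classified, although the Appendix shows that both behaviours occur among them. Finally, our results concern backflow in the sense of Ref. [3]. They do not assert that the memory is genuinely quantum in the sense examined in Ref. [15], or that causally ordered circuits cannot produce revivals.

## Appendix: At zero temperature, strong dephasing prevents activation

Consider a qubit that decays from $|1\rangle$ to $|0\rangle$ and also dephases. Measure time in units of $T_1$ and put $g=T_1/T_2\ge1/2$. The semigroup acts as

$$\rho_{11}\mapsto\eta\rho_{11},\qquad \rho_{01}\mapsto\xi\rho_{01},\qquad \eta=e^{-t},\quad\xi=\eta^g .$$

It is not pure dephasing, and its only stationary state is $|0\rangle\langle0|$. Take $\omega=|+\rangle\langle+|$.

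**Statement 5.** *The equation*

$$F(g):=\frac{g}{g-1}\left[\frac{g(g-2)}{g^2-1}\right]^{g-2}=1$$

*has a unique root $g_*$ in $(2,\infty)$, and $g_*\approx2.32$. For $g<g_*$ the switched dynamics has information backflow. For $g\ge g_*$ it is CP-divisible, and so has none.*

*Proof.* The Kraus operators are

$$K_0=E_{00}+\xi E_{11},\qquad K_1=\sqrt{1-\eta}\,E_{01},\qquad K_2=\sqrt{\eta-\xi^2}\,E_{11}.$$

By Eq. (1) the output is block diagonal in the basis $|\pm\rangle$ of the control, and the two blocks sum to $\Lambda_t^2(\rho)$. The minus block is

$$\tfrac12\sum_{i<j}[K_i,K_j]\rho[K_i,K_j]^\dagger=q\,\rho_{11}E_{00},\qquad q=\tfrac12(1-\eta)(1+\eta-2\xi).$$

Write $|o\rangle=|0,+\rangle$, $|e\rangle=|1,+\rangle$, $|w\rangle=|0,-\rangle$ and $h=\eta^2+q$. Then

$$S_{\Lambda_t}(\rho)=(1-h\rho_{11})|o\rangle\langle o|+\rho_{11}\big(\eta^2|e\rangle\langle e|+q|w\rangle\langle w|\big)+\xi^2\big(\rho_{01}|o\rangle\langle e|+\text{h.c.}\big). \tag{A1}$$

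The switched distance between $|0\rangle$ and $|1\rangle$ equals $h$. So there is backflow unless $h$ is non-increasing in time.

Conversely, suppose $h$ is non-increasing. Let primes denote values at a time $t'>t$, and set

$$a=(\eta'/\eta)^2,\qquad b=(\xi'/\xi)^2,\qquad \theta=\frac{q'}{h-\eta'^2}.$$

We have $b^2\le a$ because $g\ge1/2$, and $0\le\theta\le1$ because $h'\le h$. The following operators therefore define a channel:

$$|o\rangle\langle o|+b|e\rangle\langle e|,\qquad \sqrt{a-b^2}\,|e\rangle\langle e|,\qquad |1,-\rangle\langle1,-|,$$

$$\sqrt{(1-a)\theta}\,|w\rangle\langle e|,\qquad \sqrt{(1-a)(1-\theta)}\,|o\rangle\langle e|,\qquad \sqrt\theta\,|w\rangle\langle w|,\qquad \sqrt{1-\theta}\,|o\rangle\langle w| .$$

This channel sends $\eta^2$ to $\eta'^2$, $\xi^2$ to $\xi'^2$, and $q$ to $\theta[(1-a)\eta^2+q]=q'$. It thus maps Eq. (A1) at time $t$ to Eq. (A1) at time $t'$, which proves CP-divisibility.

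It remains to decide when $h$ is non-increasing in time. From $h=\frac12(1+\eta^2)-\eta^g+\eta^{g+1}$ we get

$$\frac{dh}{d\eta}=\eta\,[1-G(\eta)],\qquad G(\eta)=\eta^{g-2}\big[g-(g+1)\eta\big].$$

The condition is therefore $G\le1$ on $(0,1)$. For $g\le2$ it fails near $\eta=0$. For $g>2$ the maximum of $G$ is attained at $\eta_*=g(g-2)/(g^2-1)$ and equals $F(g)$.

Differentiating at the maximizer gives

$$\frac{d\ln F}{dg}=\ln\eta_*+\frac{g-1}{g}(1-\eta_*)<\ln\eta_*+1-\eta_*<0 .$$

Since $F(2^+)=2$ and $F(3)=9/16$, there is exactly one root $g_*$, and $F(g)\le1$ exactly when $g\ge g_*$. ∎

This example also shows that the dependence on $s$ in Statement 4 is unavoidable. Fix $g\ge g_*$ and raise the temperature at fixed $T_1$ and $T_2$, so that the stationary excited population becomes $s>0$. This adds $s(1-\eta)(E_{11}-E_{00})\operatorname{Tr}\rho$ to $\Lambda_t(\rho)$. By bilinearity, the switched channel changes by $O(s)$ uniformly in time, so $\mathfrak B=O(s)$. Yet Statement 4 gives $\mathfrak B>0$ at every positive temperature.
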